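\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\Cat}{\mathcal C}
\newcommand*{\G}{\mathcal G}
\newcommand*{\Hh}{\mathcal H}
\newcommand*{\K}{\mathcal K}
\newcommand*{\M}{\mathcal M}
\newcommand*{\X}{\mathcal X}
\newcommand*{\IS}{\mathcal I}
\newcommand*{\Bis}{\mathcal B}
\newcommand*{\Grcat}{\mathfrak{Gr}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\congto}{\xrightarrow{\sim}}
\newcommand*{\braket}[2]{\langle #1\,|\,#2\rangle}
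\DeclareMathOperator{\Dom}{Dom}

\begin{document}
\title{Groupoid models as groupoid completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{étale groupoid; groupoid correspondence; groupoid model;
  groupoid completion; bilimit}

\begin{abstract}
  Meyer showed that the groupoid model of a diagram of étale groupoid
  correspondences is the transformation groupoid of an inverse
  semigroup acting on the universal action, and that it is a bilimit
  of the diagram.  We give short proofs of both statements for
  arbitrary diagrams.  The main point is that the model arises from
  the transformation category of the universal action by inverting all
  arrows.  For diagrams of Ore shape, this also describes the arrows
  of the model as fractions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a short proof of Meyer's theorem on groupoid
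models.  These groupoids are studied mainly for their
\(\mathrm C^*\)-algebras, but our arguments need only elementary
algebra and a little point set topology.

Higher-rank graphs, self-similar groups and complexes of groups may
all be viewed as diagrams in the bicategory~\(\Grcat\) of étale
groupoid correspondences (see \cite{AKM,Meyer}).  Meyer~\cite{Meyer}
defines actions of such a diagram~\(F\) on topological spaces.  He
calls an étale groupoid a \emph{groupoid model} for~\(F\) if it has
the same actions and the same equivariant maps.  His main result
identifies this groupoid: if~\(\Omega\) is a universal \(F\)-action
and \(\IS(F)\) is the inverse semigroup generated by the slices
of~\(F\), then \(\IS(F)\ltimes\Omega\) is a groupoid model
\cite[Proposition~5.12]{Meyer}.  He also shows that any groupoid model
is a bilimit of~\(F\) \cite[Theorem~10.6]{Meyer}.  We reprove these
statements as Theorems \ref{the:model} and~\ref{the:limit}, with no
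extra assumptions on the diagram or its shape.  Our proofs use no
result of~\cite{Meyer}.

The original proof of the first statement encodes each \(F\)-action by
partial homeomorphisms.  It characterises the families of partial
homeomorphisms that occur by four conditions, rebuilds the action from
such a family, compares the equivariant maps in the different
pictures, and then passes from inverse semigroup actions to groupoid
actions \cite[Lemmas 5.1--5.4 and~5.9, Proposition~5.11]{Meyer}.  Ko
and Meyer~\cite{KoMeyer} build on this when they show that a groupoid
model always exists.  The variant for relative Cuntz--Pimsner algebras
in~\cite{MeyerRel} also goes through inverse semigroup actions with
extra properties.  (We could not consult the recent
preprint~\cite{Recent} on locally compact models.)

We avoid this encoding.  The correspondences in~\(F\) form a
category~\(\X\), and an \(F\)-action~\(\Omega\) has a transformation
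category \(\X\ltimes\Omega\).  For a space over~\(\Omega\), the one
unusual axiom for an \(F\)-action turns out to say that the arrows of
\(\X\ltimes\Omega\) act by bijections between the fibres.  So we are
dealing with actions of the \emph{groupoid completion} of
\(\X\ltimes\Omega\), where all arrows are formally inverted.  This
completion is \(\IS(F)\ltimes\Omega\), because the relations in
\(\IS(F)\) involving adjoints only express the identity
\(\gamma^{-1}(\gamma\eta)=\eta\).  Both steps are algebraic, and the
topologies are compared once, at the end.  We never have to decide
which actions of \(\IS(F)\) come from \(F\)-actions.

Groupoid completions are classical~\cite{GZ}, and they underlie the
fundamental group of a complex of groups
\cite[Chapter~III.\(\mathcal C\)]{BH}.  The closest precedent for our
use of them is due to Lawson~\cite[Theorem~2.8]{Lawson}.  He
identifies the groupoid of a directed partial action of a submonoid of
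a group with the groupoid of fractions of the associated category.
That category is cancellative and satisfies an Ore condition; we
assume neither.  The computation in Lemma~\ref{lem:bisections} is that
of \cite[Lemma~5.2]{Meyer}, carried out in an arbitrary groupoid.  The
passage from bisections to germs in Proposition~\ref{pro:completion}
is standard (compare \cite[Proposition~5.4]{Exel} and
\cite[Theorem~3.11]{CB}).

Section~\ref{sec:diagrams} collects the definitions, and
Section~\ref{sec:completion} proves the main result.
Section~\ref{sec:limits}, which treats bilimits, may be read directly
after Section~\ref{sec:diagrams}.  Here the gain is smaller, as the
original proof is already short.  We keep the idea of
\cite[Lemma~10.5]{Meyer} to restrict to fibres of the right anchor
map.  But a Yoneda argument produces the limit cone at once, so that
neither preparatory lemmas nor a naturality check are needed.  The
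same argument shows that the model is unique.
Section~\ref{sec:Ore} is an application: it derives the explicit
groupoid for diagrams of Ore shape, due to Albandik~\cite{Albandik}
and Meyer, from the calculus of fractions.

\section{Diagrams, actions and slices}
\label{sec:diagrams}

We recall the notions from \cite{AKM,Meyer} that occur in the two
theorems.  Groupoids are étale topological groupoids unless we call
them \emph{abstract}.  No space is assumed Hausdorff or locally
compact.

\subsection{Diagrams and their actions}

A \emph{correspondence} \(X\colon\G\leftarrow\Hh\) is a space with
commuting left \(\G\)- and right \(\Hh\)-actions, such that the right
anchor map \(s\colon X\to\Hh^0\) is a local homeomorphism and the
right action is \emph{basic}.  The latter means that
\((\gamma,h)\mapsto(\gamma h,\gamma)\) is a topological embedding
\(X\times_{s,r}\Hh\to X\times X\); in particular, the right action is
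free.  For a left \(\Hh\)-space~\(Y\), let \(X\circ Y\) be the orbit
space of \(X\times_{s,r}Y\) under
\((\gamma,y)h\defeq(\gamma h,h^{-1}y)\).  Like any orbit space
projection for an étale groupoid, the map
\(X\times_{s,r}Y\to X\circ Y\) is open.  Correspondences, composed
by~\(\circ\), are the arrows of~\(\Grcat\), and continuous
biequivariant maps are its \(2\)-arrows.

Let~\(\Cat\) be a small category.  A \emph{diagram}
\(F\colon\Cat\to\Grcat\) consists of groupoids~\(\G_x\) for
\(x\in\Cat^0\), correspondences
\(\X_g\colon\G_{r(g)}\leftarrow\G_{s(g)}\) for \(g\in\Cat\), and
associative isomorphisms
\(\mu_{g,h}\colon\X_g\circ\X_h\congto\X_{gh}\).  Here
\(\X_{1_x}=\G_x\), and \(\mu_{g,h}\) is the given groupoid action if
\(g\) or~\(h\) is an identity.  The products
\(\gamma\delta\defeq\mu_{g,h}[\gamma,\delta]\) make
\(\X\defeq\bigsqcup_g\X_g\) a topological category.  It contains the
groupoid \(\G\defeq\bigsqcup_x\G_x\) and has the object
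space~\(\G^0\).  Elements of~\(\X_g\) are said to have
\emph{degree}~\(g\).

An action of the category~\(\X\) on a set~\(Y\) consists of maps
\(r\colon Y\to\G^0\) and \(\X\times_{s,r}Y\to Y\) with
\(r(\gamma y)=r(\gamma)\), \((\gamma\delta)y=\gamma(\delta y)\) and
\(r(y)y=y\).  Put \(Y_x\defeq r^{-1}(\G_x^0)\).  The groupoid~\(\G\)
acts freely on the set
\[
  D_g(y)\defeq\{(\gamma,y')\in\X_g\times_{s,r}Y:\gamma y'=y\}
\]
of factorisations of~\(y\) in degree~\(g\) by
\((\gamma,y')\eta\defeq(\gamma\eta,\eta^{-1}y')\).

\begin{definition}
  An \emph{\(F\)-action} on a space~\(Y\) is an action of~\(\X\) such
  that \(r\) is continuous, the multiplication
  \(\X\times_{s,r}Y\to Y\) is continuous and open, and
  \begin{equation}
    \label{eq:factor}
    D_g(y)\text{ is a single \(\G\)-orbit for all \(g\in\Cat\),
      \(y\in Y_{r(g)}\).}
  \end{equation}
  A map between \(F\)-actions is \emph{equivariant} if it is
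  continuous and commutes with~\(r\) and the multiplication.  An
  \(F\)-action is \emph{universal} if every \(F\)-action has exactly
  one equivariant map to it.  A \emph{groupoid model} for~\(F\) is a
  groupoid~\(\M\) with bijections between the \(\M\)-actions and the
  \(F\)-actions on each space, such that a continuous map is
  \(\M\)-equivariant if and only if it is \(F\)-equivariant.
\end{definition}

Orbits are nonempty.  So the conditions on the multiplication say that
it induces homeomorphisms \(\X_g\circ Y_{s(g)}\congto Y_{r(g)}\).  The
unit law is not listed in \cite[Definition~4.5]{Meyer}.  It follows
from axiom~(4.5.2) there, applied to the equation \(r(y)y=r(y)y\), so
the two definitions agree.

\subsection{The inverse semigroup of a diagram}

A \emph{slice} of degree~\(g\) is an open subset \(U\subseteq\X_g\) on
which~\(s\) is injective and which meets each right \(\G\)-orbit at
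most once.  For slices \(U,V\), let \(UV\) be the set of all defined
products.  If they have the same degree, let
\[
  \braket UV\defeq
  \{\eta\in\G:\gamma\eta\in V\text{ for some }\gamma\in U\}.
\]
The next lemma only serves to define \(\IS(F)\).  It is known from
\cite[Section~7]{AKM}; we include a proof because local compactness is
assumed there.

\begin{lemma}
  The slices cover~\(\X\), and \(UV\) and \(\braket UV\) are slices.
\end{lemma}

\begin{proof}
  The arrow \(\eta\in\G\) with \(\gamma'=\gamma\eta\) depends
  continuously on \((\gamma,\gamma')\), and~\(\G^0\) is open
  in~\(\G\).  So any small enough open neighbourhood of a point
  of~\(\X\) is a slice.

  The set \(UV\) is open because the multiplication in~\(\X\) is open.
  Let \(\gamma,\gamma'\in U\) and \(\delta,\delta'\in V\).  The source
  of~\(\gamma\delta\) determines~\(\delta\) and then~\(\gamma\).  If
  \(\gamma'\delta'=\gamma\delta\kappa\) with \(\kappa\in\G\), then
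  \(\gamma'=\gamma\eta\) and \(\eta\delta'=\delta\kappa\) for some
  \(\eta\in\G\) because~\(\mu\) is injective.  Hence
  \(\gamma'=\gamma\), \(\eta\) is a unit, and \(\delta'=\delta\).

  The set \(\braket UV\) is the preimage of~\(V\) under the continuous
  map \(\eta\mapsto(s|_U)^{-1}(r(\eta))\,\eta\), whose domain is open
  in~\(\G\).  For \(\eta\in\braket UV\), the object \(r(\eta)\)
  determines \(\gamma\in U\), then \(\gamma\eta\in V\), and
  then~\(\eta\).  So~\(r\) is injective on \(\braket UV\), and so
  is~\(s\) because \(\braket UV^{-1}=\braket VU\).
\end{proof}

\begin{definition}
  The inverse semigroup \(\IS(F)\) has a generator~\(\Theta_U\) for
  each slice \(U\subseteq\X\).  Its relations are
  \(\Theta_U\Theta_V=\Theta_{UV}\) for all \(U,V\), and
  \(\Theta_U^*\Theta_V=\Theta_{\braket UV}\) for \(U,V\) of the same
  degree.
\end{definition}

Let an inverse semigroup~\(S\) act on a space~\(\Omega\) by partial
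homeomorphisms~\(\vartheta_t\) whose domains cover~\(\Omega\).  The
\emph{transformation groupoid} \(S\ltimes\Omega\) (see
\cite[Section~4]{Exel}) has the object space~\(\Omega\).  Its arrows
are the germs \([t,\omega]\colon\omega\to\vartheta_t(\omega)\) for
\(\omega\in\Dom\vartheta_t\), where \([t,\omega]=[u,\omega]\) if
\(te=ue\) for an idempotent~\(e\) with \(\omega\in\Dom\vartheta_e\).
The product is \([t,\vartheta_u(\omega)][u,\omega]=[tu,\omega]\), and
the topology makes each map \(\omega\mapsto[t,\omega]\) an open
embedding.

\section{The groupoid model as a groupoid completion}
\label{sec:completion}

We fix an \(F\)-action~\(\Omega\), not yet assumed universal.  Its
\emph{transformation category} \(\X\ltimes\Omega\) has the object
set~\(\Omega\), the arrows
\((\gamma,\omega)\colon\omega\to\gamma\omega\) for
\(s(\gamma)=r(\omega)\), and the product
\((\gamma,\delta\omega)(\delta,\omega)=(\gamma\delta,\omega)\).  We
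first show that the actions over~\(\Omega\) are those that invert the
arrows of this category.  Then we invert these arrows universally.

\begin{lemma}
  \label{lem:fibres}
  Let~\(\X\) act on a set~\(Y\) and let \(f\colon Y\to\Omega\) commute
  with~\(r\) and the multiplication.  Then~\(Y\)
  satisfies~\eqref{eq:factor} if and only if
  \[
    f^{-1}(\omega)\to f^{-1}(\gamma\omega),\qquad y'\mapsto\gamma y',
  \]
  is bijective for each arrow \((\gamma,\omega)\) of
  \(\X\ltimes\Omega\).
\end{lemma}

\begin{proof}
  For \(y\in Y_{r(g)}\), consider the \(\G\)-equivariant map
  \[
    f_*\colon D_g(y)\to D_g(f(y)),\qquad
    (\gamma,y')\mapsto(\gamma,f(y')).
  \]
  Its fibre over \((\gamma,\omega)\) consists of the solutions
  \(y'\in f^{-1}(\omega)\) of \(\gamma y'=y\).  So the maps in the
  statement are all bijective if and only if all the maps~\(f_*\) are.
  The codomain of~\(f_*\) is a single free orbit.  An equivariant map
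  to such an orbit is bijective if and only if its domain is a single
  orbit.
\end{proof}

For an abstract groupoid~\(\K\), let \(\Bis(\K)\) be the inverse
semigroup of its \emph{bisections}, that is, of the subsets on which
\(r\) and~\(s\) are injective.  Its idempotents are the sets of units.

\begin{lemma}
  \label{lem:bisections}
  Let~\(\K\) be an abstract groupoid with object set~\(\Omega\) and
  let \(\varphi\colon\X\ltimes\Omega\to\K\) be a functor that is the
  identity on objects.  There is a homomorphism
  \(\Phi\colon\IS(F)\to\Bis(\K)\) that maps~\(\Theta_U\) to
  \[
    \varphi_U\defeq\{\varphi(\gamma,\omega):
    \gamma\in U,\ \omega\in\Omega,\ s(\gamma)=r(\omega)\}.
  \]
\end{lemma}

\begin{proof}
  Functoriality gives \(\varphi_U\varphi_V=\varphi_{UV}\).  Let
  \(\gamma\) and~\(\gamma'\) have the same degree.  The product
  \(\varphi(\gamma,\omega)^{-1}\varphi(\gamma',\omega')\) is defined
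  if and only if \(\gamma\omega=\gamma'\omega'\).
  By~\eqref{eq:factor}, this means that
  \((\gamma',\omega')=(\gamma,\omega)(\eta,\omega')\) for some
  \(\eta\in\G\), and then the product is \(\varphi(\eta,\omega')\).
  Thus \(\varphi_U^{-1}\varphi_V=\varphi_{\braket UV}\).  In
  particular, \(\varphi_U^{-1}\varphi_U=\varphi_{s(U)}\) consists of
  units, so~\(r\) is injective on~\(\varphi_U\).  And~\(s\) is
  injective on~\(\varphi_U\) because it is so on~\(U\).  Hence
  the~\(\varphi_U\) are bisections that satisfy the relations of
  \(\IS(F)\).
\end{proof}

For the pair groupoid \(\K=\Omega\times\Omega\), the lemma gives an
action~\(\vartheta\) of \(\IS(F)\) on~\(\Omega\) by partial
bijections.  The generator~\(\Theta_U\) acts by the composite of the
open embedding
\begin{equation}
  \label{eq:chart}
  r^{-1}(s(U))\to\X\times_{s,r}\Omega,\qquad
  \omega\mapsto\bigl((s|_U)^{-1}(r(\omega)),\omega\bigr),
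\end{equation}
and the multiplication, which is continuous and open.
So~\(\vartheta\) is an action by partial homeomorphisms.  This is the
canonical action used to form \(\IS(F)\ltimes\Omega\).  Define
\[
  j\colon\X\ltimes\Omega\to\IS(F)\ltimes\Omega,\qquad
  j(\gamma,\omega)\defeq[\Theta_U,\omega]
  \quad\text{for a slice }U\ni\gamma.
\]
If \(\gamma\in U\cap U'\) and \(W\defeq s(U\cap U')\),
then~\(\Theta_W\) is idempotent, is defined at~\(\omega\), and
satisfies \(\Theta_U\Theta_W=\Theta_{U\cap U'}=\Theta_{U'}\Theta_W\).
So~\(j\) is well defined.  It is a functor because
\(\Theta_U\Theta_V=\Theta_{UV}\), and it is the identity on objects.
Its image generates the groupoid \(\IS(F)\ltimes\Omega\) because
the~\(\Theta_U\) generate \(\IS(F)\).

\begin{proposition}
  \label{pro:completion}
  Any functor~\(\varphi\) from \(\X\ltimes\Omega\) to an abstract
  groupoid~\(\K\) factors uniquely through~\(j\).  In other words,
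  \(\IS(F)\ltimes\Omega\) is the groupoid completion of
  \(\X\ltimes\Omega\).
\end{proposition}

\begin{proof}
  Uniqueness holds because the image of~\(j\) generates.  For
  existence, replace~\(\K\) by the groupoid whose arrows
  \(\omega\to\omega'\) are the arrows
  \(\varphi(\omega)\to\varphi(\omega')\) in~\(\K\).  Then
  Lemma~\ref{lem:bisections} applies.  The bisection \(\Phi(t)\)
  induces the partial bijection~\(\vartheta_t\) of~\(\Omega\), since
  this is so for generators.  Let \(\bar\varphi[t,\omega]\) be the
  arrow in \(\Phi(t)\) with source~\(\omega\).  This arrow does not
  change if we multiply~\(t\) on the right by an idempotent~\(e\)
  defined at~\(\omega\), because \(\Phi(e)\) contains the unit
  at~\(\omega\).  So~\(\bar\varphi\) is well defined.  It is a functor
  because~\(\Phi\) is multiplicative, and
  \(\bar\varphi\circ j=\varphi\).
\end{proof}

\begin{theorem}
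  \label{the:model}
  Let~\(F\) be a diagram of groupoid correspondences and
  let~\(\Omega\) be a universal \(F\)-action.  Then
  \(\IS(F)\ltimes\Omega\) is a groupoid model for~\(F\).
\end{theorem}

\begin{proof}
  Write \(\M\defeq\IS(F)\ltimes\Omega\).  Fix a space~\(Y\) and a
  continuous map \(f\colon Y\to\Omega\).  We claim that the formulas
  \[
    r(y)=r(f(y)),\qquad \gamma y=j(\gamma,f(y))\,y
  \]
  give a bijection between the \(\M\)-actions on~\(Y\) with anchor
  map~\(f\) and the \(F\)-actions on~\(Y\) that make~\(f\)
  equivariant.

  First ignore the topology.  An \(\M\)-action with anchor map~\(f\)
  is a functor from~\(\M\) to sets with
  \(\omega\mapsto f^{-1}(\omega)\).  By
  Proposition~\ref{pro:completion}, it is the same as such a functor
  on \(\X\ltimes\Omega\) that sends all arrows to bijections.  By
  Lemma~\ref{lem:fibres}, this is the same as an action of~\(\X\)
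  on~\(Y\) that is preserved by~\(f\) and satisfies~\eqref{eq:factor}.

  Now we compare the continuity conditions.  For \(t\in\IS(F)\), the
  formula \(t_Y(y)\defeq[t,f(y)]\,y\) defines a bijection between open
  subsets of~\(Y\), with \((tu)_Y=t_Yu_Y\) and \((t^*)_Y=t_Y^{-1}\).
  The open embeddings \(y\mapsto([t,f(y)],y)\) cover
  \(\M\times_{s,f}Y\).  So the \(\M\)-action is continuous if and only
  if all~\(t_Y\) are continuous, if and only if all \((\Theta_U)_Y\)
  are homeomorphisms.  Similarly, the open
  embeddings~\eqref{eq:chart}, with~\(Y\) in place of~\(\Omega\),
  cover \(\X\times_{s,r}Y\), and their composites with the
  multiplication are the maps \((\Theta_U)_Y\).  So the multiplication
  by~\(\X\) is continuous and open under exactly the same condition.
  This proves the claim.

  Since~\(\Omega\) is universal, each \(F\)-action on~\(Y\) makes
  exactly one map~\(f\) equivariant.  Hence the claim matches all
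  \(F\)-actions on~\(Y\) with all \(\M\)-actions.  Equivariant maps of
  either kind commute with the maps to~\(\Omega\); for~\(F\), this is
  universality again.  A map over~\(\Omega\) commutes with all arrows
  of~\(\M\) if and only if it commutes with the generators
  \(j(\gamma,\omega)\).  So the equivariant maps are the same.
\end{proof}

\section{Groupoid models as limits}
\label{sec:limits}

We first spell out what a limit (or bilimit) of~\(F\) in~\(\Grcat\)
is.  A \emph{cone} over~\(F\) with summit~\(\Hh\) is a strong
transformation from the constant diagram~\(\Hh\) to~\(F\).  It
consists of correspondences \(Y_x\colon\G_x\leftarrow\Hh\) and
isomorphisms \(\X_g\circ Y_{s(g)}\congto Y_{r(g)}\) that are
associative with respect to~\(\mu\) and are the given actions for
identity arrows~\(g\).  In terms of \(Y\defeq\bigsqcup_xY_x\), a cone
is thus an \(F\)-action together with a basic right \(\Hh\)-action
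whose anchor map~\(s\) is a local homeomorphism, such that
\begin{equation}
  \label{eq:cone}
  s(\gamma y)=s(y),\qquad r(yh)=r(y),\qquad(\gamma y)h=\gamma(yh)
\end{equation}
whenever \(\gamma y\) or \(yh\), respectively both, are defined.  The
modifications between cones are the continuous maps that are
equivariant for both actions.  Let~\(L\) be a cone with summit~\(\M\).
For a correspondence \(Z\colon\M\leftarrow\Hh\), the composite
\(L\circ Z\) is a cone with \(\gamma[l,z]=[\gamma l,z]\).  The
groupoid~\(\M\) is a \emph{limit} of~\(F\), with \emph{limit
  cone}~\(L\), if for each~\(\Hh\) the functor \(Z\mapsto L\circ Z\)
is an equivalence from the category of correspondences
\(\M\leftarrow\Hh\) to the category of cones with summit~\(\Hh\).

\begin{theorem}
  \label{the:limit}
  Any groupoid model~\(\M\) for~\(F\) is a limit of~\(F\)
  in~\(\Grcat\).  A limit cone is the arrow space of~\(\M\), with the
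  \(F\)-action that corresponds to left multiplication and
  with~\(\M\) acting by right multiplication.
\end{theorem}

\begin{proof}
  We regard each left \(\M\)-space as an \(F\)-action and vice versa.
  We write~\(\varrho\) for its anchor map to~\(\M^0\) and~\(r\) for
  its anchor map to~\(\G^0\).  Let~\(L\) be the arrow space of~\(\M\).

  Let~\(z\) be a point in a left \(\M\)-space~\(Z\) and put
  \(L_z\defeq\{l\in L:s(l)=\varrho(z)\}\).  The inclusion \(L_z\to L\)
  and the orbit map \(L_z\to Z\), \(l\mapsto lz\), are
  \(\M\)-equivariant, hence \(F\)-equivariant.  That is,
  \begin{equation}
    \label{eq:orbit}
    s(\gamma l)=s(l),\qquad r(lz)=r(l),\qquad(\gamma l)z=\gamma(lz)
  \end{equation}
  for \(l\in L_z\) and \(s(\gamma)=r(l)\).  For \(Z=L\), this says
  that~\(L\) is a cone.  For a correspondence
  \(Z\colon\M\leftarrow\Hh\), it says that the unit isomorphism
  \(L\circ Z\congto Z\), \([l,z]\mapsto lz\), is \(F\)-equivariant.
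  So \(Z\mapsto L\circ Z\) is naturally isomorphic to the functor that
  keeps the right \(\Hh\)-space~\(Z\) and reads its \(\M\)-action as
  an \(F\)-action.  This functor is fully faithful by the definition
  of a groupoid model.

  It remains to show that any cone~\(Y\) with summit~\(\Hh\) is in its
  image.  Let \(h\in\Hh\) and \(A\defeq\{y\in Y:s(y)=r(h)\}\).
  By~\eqref{eq:cone}, the preimage of~\(A\) under the multiplication
  is \(\X\times_{s,r}A\).  So openness and~\eqref{eq:factor} pass
  to~\(A\), making it an \(F\)-action.  The inclusion \(A\to Y\) and
  the map \(A\to Y\), \(y\mapsto yh\), are \(F\)-equivariant
  by~\eqref{eq:cone}, hence \(\M\)-equivariant.  That is,
  \[
    s(my)=s(y),\qquad\varrho(yh)=\varrho(y),\qquad(my)h=m(yh)
  \]
  for \(y\in A\) and \(m\in\M\) with \(s(m)=\varrho(y)\).  As~\(h\) is
  arbitrary, the actions of \(\M\) and~\(\Hh\) commute.  So~\(Y\) is a
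  correspondence \(\M\leftarrow\Hh\).
\end{proof}

The orbit maps also show that Theorem~\ref{the:model} describes every
groupoid model (compare \cite[Propositions 4.14 and~4.16]{Meyer}).

\begin{corollary}
  Let~\(\M\) be a groupoid model for~\(F\).  Then~\(\M^0\) is a
  universal \(F\)-action, and there is a unique isomorphism
  \(\IS(F)\ltimes\M^0\cong\M\) that is compatible with the actions of
  both groupoids on all \(F\)-actions.
\end{corollary}

\begin{proof}
  The anchor map is the only equivariant map from an \(\M\)-space
  to~\(\M^0\).  So~\(\M^0\) is universal, and
  \(\M'\defeq\IS(F)\ltimes\M^0\) is a second model.  Both act on each
  \(F\)-action~\(Z\) with the same anchor map.  The proof
  of~\eqref{eq:orbit} works with~\(\M'\) in place of~\(F\).  It shows
  that \(a(m')\defeq m'\cdot1_{s(m')}\in L\) defines a continuous map
  \(a\colon\M'\to\M\) that preserves sources and satisfies
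  \(a(m')z=m'z\) on all~\(Z\).  Symmetry gives such a map
  \(b\colon\M\to\M'\).  An arrow in either groupoid is determined by
  its action on the unit at its source.  Hence \(a\) and~\(b\) are
  unique, multiplicative, and inverse to each other.
\end{proof}

\section{Fractions for diagrams of Ore shape}
\label{sec:Ore}

This section is not needed for the theorems above.  It shows how
Proposition~\ref{pro:completion} replaces the computations in
\cite[Sections 8.1--8.2]{Meyer}.  A category satisfies the \emph{right
  Ore conditions} if
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item for arrows \(g,g'\) with the same range, there are \(h,h'\) with
  \(gh=g'h'\);
\item if \(gh=gh'\), then there is~\(k\) with \(hk=h'k\).
\end{enumerate}
We use the calculus of fractions \cite[Chapter~I, \S2]{GZ} in the
following form.  Let~\(j\) be the functor from a small category
satisfying (O1) and~(O2) to its groupoid completion.  Then each arrow
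of the completion is of the form \(j(a)j(b)^{-1}\) with \(s(a)=s(b)\).
And \(j(a)j(b)^{-1}=j(a')j(b')^{-1}\) if and only if \(ac=a'c'\) and
\(bc=b'c'\) for some \(c,c'\).

\begin{corollary}
  Let~\(\Cat\) satisfy the right Ore conditions and let~\(\Omega\) be
  an \(F\)-action.  Then
  \((\gamma,\delta,\omega)\mapsto
  j(\gamma,\omega)j(\delta,\omega)^{-1}\) is a surjective local
  homeomorphism
  \[
    \{(\gamma,\delta,\omega)\in\X\times\X\times\Omega:
    s(\gamma)=s(\delta)=r(\omega)\}\to\IS(F)\ltimes\Omega.
  \]
  Two triples \((\gamma,\delta,\omega)\) and
  \((\gamma',\delta',\omega')\) have the same image if and only if
  there are \(\xi,\xi'\in\X\) and \(z\in\Omega\) with
  \(\omega=\xi z\), \(\omega'=\xi'z\), \(\gamma\xi=\gamma'\xi'\) and
  \(\delta\xi=\delta'\xi'\).
\end{corollary}

\begin{proof}
  On the triples with \(\gamma\in U\) and \(\delta\in V\) for slices
  \(U,V\), the map is the open embedding
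  \(\omega\mapsto[\Theta_U,\omega][\Theta_V,\omega]^{-1}\).  So it is
  a local homeomorphism.  The rest follows from
  Proposition~\ref{pro:completion} and the calculus of fractions once
  \(\X\ltimes\Omega\) satisfies (O1) and~(O2).

  Let \(\gamma\omega=\gamma'\omega'\), where \(\gamma,\gamma'\) have
  the degrees \(g,g'\).  Choose \(h,h'\) with \(gh=g'h'\).
  By~\eqref{eq:factor}, we may write \(\omega=\xi z\) and
  \(\omega'=\xi'z'\) with \(\xi\in\X_h\), \(\xi'\in\X_{h'}\), and
  there is \(\eta\in\G\) with \(\gamma'\xi'=\gamma\xi\eta\) and
  \(z=\eta z'\).  Then
  \((\gamma,\omega)(\xi\eta,z')=(\gamma',\omega')(\xi',z')\).  This
  proves~(O1).

  Let \((\gamma,\omega)(\xi,z)=(\gamma,\omega)(\xi',z)\), so that
  \(\xi z=\xi'z\) and \(\gamma\xi=\gamma\xi'\).  By~(O2) for~\(\Cat\),
  the degrees \(h,h'\) of \(\xi,\xi'\) satisfy \(hk=h'k\) for
  some~\(k\).  Write \(z=\kappa w\) with \(\kappa\in\X_k\).
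  Then~\eqref{eq:factor} gives \(\eta\in\G\) with
  \(\xi'\kappa=\xi\kappa\eta\).  Multiplying by~\(\gamma\) yields
  \(\gamma\xi\kappa=\gamma\xi\kappa\eta\), so~\(\eta\) is a unit.
  Hence \((\xi,z)(\kappa,w)=(\xi',z)(\kappa,w)\).  This proves~(O2).
\end{proof}

For universal~\(\Omega\), the quotient of the space of triples by this
relation is the groupoid of \cite[Section~8.2]{Meyer}, which is
therefore a groupoid model by Theorem~\ref{the:model}.  The
description of~\(\Omega\) itself as a projective limit in
\cite[Section~8]{Meyer} is a separate result, which we do not reprove.

\end{document}
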